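# Cohomology of $Aut(F_n)$ in $p$-rank two and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime. We calculate the Farrell cohomology $\hat H^t(Aut(F_n);\mathbb Z_{(p)})$ for every $n<p(p-1)$, hence in every $p$-rank below $p$, and for all $t$ outside an explicit finite interval. Throughout the $p$-rank two range $2(p-1)\le n<3(p-1)$ we calculate the mod $p$ Farrell cohomology in all degrees. For arbitrary $n$ we find its leading term. This extends Jensen's calculation for $n=2(p-1)$ and corrects it in negative degrees. The main tools are a Duflot filtration on the Borel–Moore homology of auter space and Brown's normalizer spectral sequence.

## 1. Introduction

Fix an odd prime $p$, and let $G=Aut(F_n)$ be the automorphism group of a free group of rank $n\ge p-1$. The $p$-rank of $G$ is $r=\lfloor n/(p-1)\rfloor$. Its Farrell cohomology agrees with its ordinary cohomology above degree $2n-2$, and can be studied through the action on the spine $X$ of auter space [HV1].

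In $p$-rank one there are calculations by Glover and Mislin [GM], Chen [Ch] and Jensen [J1], and $K$-theoretic ones by Andrew and Patchkoria [AP]. The only full calculations in higher rank that we know concern the single value $n=2(p-1)$. There Jensen [J1] expressed $\hat H^*(G;\mathbb Z_{(p)})$ in terms of moduli spaces of smaller graphs, and Glover and Henn [GH] gave a recursive description for $Out(F_n)$. For $n=2p-1$, Jensen [J3] studied some low rows of the equivariant spectral sequence.

We treat all $n<p(p-1)$. A *diagram* $\Delta$ is a finite connected rooted graph, with an integer $g(v)\ge0$ at each vertex and a partition of its edges into $k=k(\Delta)\ge1$ nonempty *colours*, such that
$$n=b_1(\Delta)+\sum_v g(v)+(p-1)\,\#\{\text{edges}\}.$$
We identify diagrams that differ by isomorphisms, or by sliding an end of an edge along another edge of the same colour.

Replace each edge of $\Delta$ by a *bundle* of $p$ parallel edges, and attach $g(v)$ loops at each vertex $v$. Rotating all bundles of one colour gives an element of order $p$ in $G$. These elements generate a subgroup $V=V_\Delta\cong(\mathbb Z/p)^k$. Put
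$$W_\Delta=N_G(V)/C_G(V),\qquad L_\Delta=C_G(V)/V,\qquad Q_\Delta=X^V/C_G(V).$$
Let $Q'_\Delta\subset Q_\Delta$ be the image of the points whose stabilizer has $p$-rank greater than $k$.

A *flat* of $(\mathbb Z/p)^k$ is an intersection of hyperplanes of the forms $x_i=0$ and $x_i=ax_j$. Let $St_\Delta$ be the reduced cohomology $\tilde H^{k-2}(-;\mathbb F_p)$ of the poset of proper nonzero flats of $V_\Delta$.

**Theorem 1.1.** *Let $n<p(p-1)$. Then $C_G(V_\Delta)\cong V_\Delta\times L_\Delta$ for every diagram $\Delta$, and the following hold.*

*(a) For every $t<0$,*
$$\hat H^t(G;\mathbb Z_{(p)})\cong\bigoplus_\Delta\ \bigoplus_{j\ge1}\Big(H^{t+j+1}(Q_\Delta,Q'_\Delta;\mathbb F_p)\otimes H_j(V_\Delta;\mathbb Z)\Big)^{W_\Delta}.$$

*(b) For every $t>2n(rn+3)$, the group $\hat H^t(G;\mathbb Z_{(p)})$ is killed by $p$. For $\Bbbk=\mathbb Z_{(p)}$ or $\mathbb F_p$,*
$$\dim\hat H^t(G;\Bbbk)=\sum_\Delta(-1)^{k(\Delta)-1}\dim\Big(H^t(V_\Delta\times L_\Delta;\Bbbk)\otimes St_\Delta\Big)^{W_\Delta}.$$

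For diagrams with one edge, the finite complexes $Q_\Delta$ are, up to homotopy, the quotient spaces of [J1]. The groups $L_\Delta$ have $p$-rank at most $r-k(\Delta)$, so (b) reduces the calculation to lower rank. The bound on $n$ is sharp for (b): if $n\ge p(p-1)$, there are classes of order $p^2$ in arbitrarily high degrees (Remark 6.4).

From now on, coefficients are $\mathbb F_p$ unless displayed, and $q=2(p-1)$. For a graded vector space, $[d]$ raises degrees by $d$, and $^\vee$ is the dual with negated degrees. We write
$$A=H^*(\mathbb Z/p)=\mathbb F_p[y]\otimes\textstyle\bigwedge(x),\qquad U=H^*(\Sigma_p)=\mathbb F_p[v]\otimes\bigwedge(u)\subset A,$$
where $v=y^{p-1}$ and $u=xy^{p-2}$. Let $A^-\subset A$ be the $(-1)$-eigenspace of inversion.

In $p$-rank two we obtain every degree, in terms of the groups $\Gamma_{h,s}=F_h^{s-1}\rtimes Aut(F_h)$ with $h\le n-p+1$. Let $M_{s_1,\dots,s_k}(g)$ be the classifying space of pointed graphs carrying an $s_i$-tuple of points for each $i$, such that coning off each tuple gives a connected graph of rank $g$. It is a finite disjoint union of products of spaces $B\Gamma_{h,s}$ with $h\le g$ (Section 3). Write $n=q+m$, and put
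$$\begin{aligned}E&=H^*(M_2(m+p-1))^{\Sigma_2},&K&=H^*(M_{2,2}(m))^{\Sigma_2\times\Sigma_2},\\ T&=\big(H^*(M_3(m))\otimes\mathbb F_p^3/\mathbb F_p\big)^{\Sigma_3},&J&=H^*(M_2(m-1))^{\Sigma_2}.\end{aligned}$$
Let $\tau$ exchange the two pairs in $M_{2,2}$, and also the two factors of $U\otimes U$. We need the following maps.

- $\iota:E\to U\otimes K$ is induced by joining the second pair by a bundle.
- $\alpha:K^\tau\to T$ sends $z$ to $\sum_i d_i^*z\otimes e_i$. Here $d_i$ turns a triple of points into the pairs $(a_i,a_j),(a_i,a_l)$, where $\{i,j,l\}=\{1,2,3\}$.
- $\gamma:K\to J$ is $c_1^*+c_2^*$, where $c_i$ turns a pair of points into $(a_i,a_i),(a_1,a_2)$.
- $\mu:U\otimes U\to U$ and $\nu:U\otimes U\to A^-$ are defined by substituting $y_1=y_2=y$, $x_1=x+x'$, $x_2=x-x'$ in $w$, and writing the result as $\mu(w)+\nu(w)x'$.

They assemble into a map of degree zero,
$$\Phi:(U\otimes E)\oplus(U\otimes U\otimes K)^\tau\longrightarrow(U\otimes U\otimes K)\oplus(U\otimes T)\oplus(A^-\otimes J)[1],$$
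$$\Phi(e,w)=\big(w-(1\otimes\iota)e,\ (\mu\otimes\alpha)w,\ (\nu\otimes\gamma)w\big).$$

**Theorem 1.2.** *Let $2(p-1)\le n<3(p-1)$. In all degrees,*
$$\begin{aligned}\hat H^*(G)\cong{}&\ker\Phi\ \oplus\ (\operatorname{coker}\Phi)[1]\ \oplus\ U^\vee\otimes\big((\ker\iota)[-1]\oplus\operatorname{coker}\iota\oplus T\big)\\&\oplus\ \big((A^-)^\vee\otimes J\big)[1]\ \oplus\ (U^\vee\otimes U^\vee\otimes K)^\tau[-1].\end{aligned}$$
*Moreover, the formula of Theorem 1.1(b) with $\Bbbk=\mathbb F_p$ holds for all $t\ge2n+2p$.*

**Corollary 1.3.** *Take Farrell and Tate cohomology with $\mathbb Z_{(p)}$ coefficients.*

*(a) If $n=2p-2$ and $k\ge1$, then $\hat H^{-kq}(G)$ and $\hat H^{-kq+1}(G)$ are elementary abelian of ranks $p+\lfloor3k/2\rfloor+1$ and $\lfloor3(k-1)/2\rfloor+2$.*

*(b) If $n=2p-1$ and $t<0$, then*
$$\begin{aligned}\hat H^t(G)\cong{}&6\hat H^t(\Sigma_p\times\Sigma_p)\oplus2\hat H^t(\Sigma_p\wr\Sigma_2)\oplus\hat H^{t-2}(\Sigma_p\wr\Sigma_2;\varepsilon)\\&\oplus5\hat H^{t-1}(\Sigma_p)\oplus\hat H^t(D_{2p})\oplus\bigoplus_{\Delta}\bigoplus_{l\ge1}H^{t+lq}(Q_\Delta,Q'_\Delta;\mathbb F_p).\end{aligned}$$
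*Here $\varepsilon$ is the sign representation of $\Sigma_2$, and $\Delta$ runs over the $p+2$ diagrams with one edge.*

Both ranks in (a) exceed those stated in [J1, Theorem 1.1] by two. Appendix B explains the discrepancy.

With no restriction on $n$ we can still find the leading term.

**Theorem 1.4.** *Let $K_r=H^*(M_{2,\dots,2}(n-r(p-1)))^{\Sigma_2^r}$, with $r$ pairs. As $t\to\infty$,*
$$\dim H^t(G)=\frac1{r!}\dim\,(U^{\otimes r}\otimes K_r)^t+O(t^{r-2}).$$
*If $p-1$ divides $n$, then $K_r$ lies in degree $0$ and has dimension $(r+1)^{r-1}$.*

We do not determine the degrees $0\le t\le2n(rn+3)$ when $r\ge3$, and when $r=2$ we determine them only mod $p$. For $n\ge p(p-1)$ we obtain only Theorem 1.4.

Theorem 1.1(a) uses a filtration modelled on Duflot's for smooth actions [D]. The point is that no smoothness is needed in Borel–Moore homology. Part (b) has the shape of Webb's formula for finite groups [W]. Its validity in sufficiently high degrees is a normalizer version of a theorem of Henn [He1], whose method we follow, and the explicit bound uses Symonds' regularity theorem [Sy]. Theorem 1.4 is in the spirit of Lynn's degree formula [Ly].

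Sections 2 and 3 contain background. Sections 4 and 5 treat the relevant $p$-subgroups and their normalizers, and Section 6 proves Theorem 1.1. Sections 7 and 8 prove Theorem 1.2. The appendices prove Theorem 1.4 and Corollary 1.3.

## 2. Spectral sequences

Call an action of a discrete group $\Lambda$ on a CW-complex $Z$ *good* if the quotient is finite and each cell has a finite stabilizer that fixes it pointwise. For an invariant subcomplex $Z'$ we use both $H^*_\Lambda(Z,Z')$ and the equivariant Borel–Moore homology
$$B^*_\Lambda(Z,Z')=H^*\big(\Lambda;C^{lf}_{-*}(Z,Z')\big),$$
where $C^{lf}$ denotes possibly infinite cellular chains.

Each theory has a spectral sequence whose $E_1$-page is the sum of the groups $H^*(\Lambda_\delta)$ over the orbits of cells $\delta$ outside $Z'$ (see [B]). If these stabilizers have order prime to $p$, then $H^*_\Lambda(Z,Z')=H^*(Z/\Lambda,Z'/\Lambda)$, and $B^*_\Lambda(Z,Z')$ is its dual.

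In the rest of this section, $\Lambda$ is virtually torsion-free and has a good action on a contractible complex $Z$.

**Fact 2.1.**

1. (Swan [Sw]) If a finite group $H$ has an abelian Sylow $p$-subgroup $P$, then restriction and transfer between $H^*(H)$ and $H^*(N_H(P))$ are isomorphisms.
2. (Quillen [Q]) The prime spectrum of $H^*(\Lambda)$ is covered by those of the elementary abelian $p$-subgroups. In particular, its dimension is the $p$-rank.
3. (Brown, Webb [B, W]) If $H$ is finite of order divisible by $p$, and $\mathcal A$ is its poset of nontrivial $p$-subgroups, then $H^*(H)\cong H^*_H(|\mathcal A|)$.
4. (Lannes; see [La, Sc, He2]) There is an exact functor $\overline{\mathbb T}$ on unstable modules over the Steenrod algebra that vanishes precisely on the locally finite ones. It satisfies $\overline{\mathbb T}H^*(\Lambda)\cong\prod H^*(C_\Lambda(g))$ naturally, the product being over conjugacy classes of elements of order $p$.
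5. (Symonds [Sy, Theorem 0.1]) Let a finite group $S$ act smoothly on an $N$-manifold $M$ with finite-dimensional mod $p$ homology. Then the $i$th local cohomology of $H^*_S(M)$ vanishes in degrees above $N-i$.

**Proposition 2.2.** *Let $Z_1\subset Z$ consist of the points whose stabilizer has order divisible by $p$. Then*
$$\hat H^*(\Lambda)\cong H^*_\Lambda(Z_1)\oplus B^*_\Lambda(Z_1)^\vee[-1],$$
*and the projection to the second summand commutes with the Bockstein $\beta$.*

**Proof.** Let $\bar\Lambda=\Lambda/\Lambda'$ be a finite quotient with $\Lambda'$ torsion-free. Splice a finite type free resolution for $\bar\Lambda$ with its dual to get a complete resolution $\hat F$. Then $\hat F\otimes C_*(Z)$ is a complete resolution for $\Lambda$, so $\hat H^*(\Lambda)$ is computed by $\operatorname{Hom}_{\bar\Lambda}(\hat F,C^*(Z/\Lambda'))$. We may replace $Z$ by $Z_1$, because the other cells span projective modules.

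The terms involving $\hat F_{\ge0}$ form a subcomplex computing $H^*_\Lambda(Z_1)$, and the quotient computes $B^*_\Lambda(Z_1)^\vee[-1]$. The differential between the two parts factors through the norm maps of the permutation modules $C^i(Z_1/\Lambda')$. These vanish, since $p$ divides the order of every stabilizer. The same subcomplex and quotient exist with $\mathbb Z/p^2$ coefficients, which gives the last assertion. $\square$

## 3. $Aut(F_n)$ and auter space

A finite connected pointed graph is *admissible* if every vertex other than the basepoint has valence at least three. Let $X$ be the realization of the poset of marked admissible graphs of rank $n$, ordered by forest collapse. We allow separating edges, so $\dim X=2n-1$. Collapsing them retracts $X$ equivariantly onto the usual spine.

The action of $G$ on $X$ is good, and vertex stabilizers are automorphism groups of pointed graphs. For every finite $H\subset G$, the set $X^H$ is contractible [KV, J2], and the action of $N_G(H)$ on it is good. Let $X_k$ be the set of points whose stabilizer has $p$-rank at least $k$.

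We use two standard descriptions. The Borel construction on $X$ is the classifying space of the category of unmarked graphs, isomorphisms and forest collapses. Also, a point of $X$ is a marked graph with edge lengths in $(0,1]$ whose edges of length less than $1$ form a forest [HV2].

The space $M_{s_1,\dots,s_k}(g)$ is the classifying space of the analogous category of possibly disconnected graphs. The points of the tuples and the basepoint are vertices, which may coincide and are exempt from the valence condition. A connected component of rank $h$ carrying $s$ of these points contributes a factor $B\Gamma_{h,s}$ [H, CHKV]. The space is empty if $g<0$.

Choose an odd prime $\ell$ that is a primitive root modulo $p^2$, and let $\bar G=G/G'$ be the image of $G$ in $GL_n(\mathbb F_\ell)$. The group $G'$ is torsion-free, by [BT] and Minkowski's lemma. Put $R=H^{ev}(\bar G)$. For good actions of subgroups of $G$, the spectral sequences of Section 2 show that $H^*$ and $B^*$ are finitely generated $R$-modules. Such a module has Krull dimension at most $d$ exactly when its degree $t$ part has dimension $O(t^{d-1})$.

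If $n<p(p-1)$, the $p$-part of $|GL_n(\mathbb F_\ell)|$ is $p^r$. Rotating $r$ bundles independently then gives a Sylow subgroup $S\cong(\mathbb Z/p)^r$ of $\bar G$. In particular, every finite $p$-subgroup of $G$ is elementary abelian.

## 4. Conjugacy classes of $p$-subgroups of $Aut(F_n)$

In this section $P\subset G$ is an elementary abelian $p$-subgroup, and either $n<p(p-1)$ or $P$ has rank $r$. Let $\Gamma$ be a marked graph in $X^P$.

**Lemma 4.1.** *Every $P$-orbit in $\Gamma$ has $1$ or $p$ points.*

**Proof.** For a nontrivial character $\chi$ of $P$, let $Z_\chi\subset\Gamma/P$ be the subgraph over which the stabilizers are not contained in $\ker\chi$. It contains the basepoint. The multiplicity of $\chi$ in $H_1(\Gamma;\mathbb C)$ is the number of edges minus the number of vertices outside $Z_\chi$. This is the first Betti number of $(\Gamma/P)/Z_\chi$.

Choose an edge $e$ whose stabilizer $P_e$ has least order, and suppose that $[P:P_e]=p^a$ with $a\ge2$. Suppose that a nontrivial character $\chi$ of $P/P_e$ has multiplicity zero. Then the image of $e$ separates $\Gamma/P$, and the side away from the basepoint is a tree disjoint from $Z_\chi$.

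On that side choose a vertex of valence one in $\Gamma/P$, independently of $\chi$, and let $w$ be a lift. Since $w$ has valence at least three, $P_w$ strictly contains an edge stabilizer. Hence $P_w\not\subset P_e$, while $\chi$ kills $P_w$.

It follows that all characters of $P/P_e$ outside some proper subspace occur in $H_1(\Gamma;\mathbb C)$. They lie on at least $p^{a-1}$ lines, so $n\ge p(p-1)$. If $P$ has rank $r$, the nontrivial characters that occur span the character group and lie on at most $r$ lines. These lines are then independent, which contradicts $p^{a-1}>a$. $\square$

For $H\subset P$ of index $p$, let $\Gamma_H$ be the set of points with stabilizer $H$. By the lemma it is open, and its boundary is fixed by $P$. When it is nonempty, let $C_H\cong P/H$ act on $\Gamma_H$ as $P$ does and trivially elsewhere. Put $P^+=\prod_HC_H\supset P$. We call $P$ *saturated* if $P=P^+$, and we then call the $C_H$ its *factors*.

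**Proposition 4.2.** *The subgroups $C_H\subset G$ do not depend on $\Gamma$, and $X^{P^+}=X^P$. If $n<p(p-1)$, then:*

1. *$P\mapsto P^+$ preserves inclusions, and the saturated subgroups of a saturated group are its flats;*
2. *if $P$ maps into $S\subset\bar G$, then $P^+$ maps onto a flat of $S$.*

**Proof.** A $P$-invariant forest is invariant under each $C_H$, and $C_H$ descends to the corresponding group of the collapsed graph. Since $X^P$ is connected, this proves the first assertion.

If $P$ lies in a saturated group with coordinates $x_i$, then $C_H$ is the projection of $P$ to those coordinates with $\ker(x_i|_P)=H$. So $P^+$ is the smallest flat containing $P$, which gives (1).

On cellular $1$-chains, and hence on $H_1(\Gamma;\mathbb F_\ell)$, the group $C_H$ acts like $P$ on the irreducible summands with kernel $H$, and trivially on the others. So the same description by projections holds in $S$, which gives (2). $\square$

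In particular, when $n<p(p-1)$, the Sylow subgroups of point stabilizers are saturated.

Let $C$ be a factor of a saturated group. A *piece* of $C$ is a component of $(\Gamma-\Gamma^C)/C$, and its *legs* are its ends at fixed vertices. Its *weight* is its number of edges minus its number of vertices. A piece with $s$ legs and first Betti number $b$ has weight $b+s-1\ge1$. The weight of $C$ is the sum of the weights of its pieces. It equals the multiplicity of each nontrivial character of $C$ in $H_1(F_n;\mathbb C)$. The weights of the factors therefore add up to at most $r$.

**Proposition 4.3.** *For $n<p(p-1)$, the map $\Delta\mapsto V_\Delta$ is a bijection from diagrams to conjugacy classes of nontrivial saturated subgroups.*

**Proof.** Realize a saturated group $V$ on a graph, and collapse a maximal invariant forest. All vertices are now fixed, since an edge from a fixed vertex to a nonfixed one would generate an invariant star. All fixed edges are loops. So the graph comes from a diagram.

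A slide does not change the conjugacy class, because the two graphs involved are collapses of one graph in which the two edges are replaced by a tripod. These are Krstić's Nielsen moves [K].

Conversely, the following data are unchanged by equivariant collapses, so they are constant on $X^V$:

- the components of $\Gamma^V$, their ranks, and which one contains the basepoint;
- for each factor, the partition of these components into classes connected through its pieces;
- the total weight of those pieces in each class.

These data determine the diagram, because the edges of one colour in one class can be slid into a star with loops at any chosen centre. $\square$

## 5. Normalizers of $p$-subgroups of $Aut(F_n)$

**Lemma 5.1.** *Let $n<p(p-1)$ and $V=V_\Delta$. Then $(\mathbb F_p^\times)^k\subset W_\Delta\subset\mathbb F_p^\times\wr\Sigma_k$, so $|W_\Delta|$ is prime to $p$. There is an $N_G(V)$-invariant splitting $C_G(V)=V\times L_\Delta$.*

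**Proof.** The normalizer permutes the factors $C_1,\dots,C_k$, and $k\le r<p$. Automorphisms of the individual factors are realized by permuting the edges within bundles.

The nontrivial isotypic part of $H_1(F_n;\mathbb F_\ell)$ for $C_i$ is a vector space over the field $\mathbb F_\ell[C_i]/(\text{norm})\cong\mathbb F_{\ell^{p-1}}$. Its dimension is the weight $w_i<p$. By the choice of $\ell$, the group $C_i$ is the Sylow $p$-subgroup of the multiplicative group of this field.

So the $p$-part of the determinant is a homomorphism $C_G(V)\to C_i$. It is the $w_i$th power map on $C_i$, and it kills the other factors. Taking $w_i$th roots gives a canonical retraction $C_G(V)\to V$. $\square$

**Lemma 5.2.** *Suppose that $n<p(p-1)$ or $k=r$. Let $(C_1,\dots,C_k)$ run over the conjugacy classes of saturated groups with $k$ ordered factors, all of weight one. Then, compatibly with reordering the factors,*
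$$\coprod B\Big(\bigcap_iN_G(C_i)\Big)\simeq\big(BN_{\Sigma_p}(\mathbb Z/p)\big)^k\times M_{2,\dots,2}\big(n-k(p-1)\big)_{h\Sigma_2^k}.$$

**Proof.** A piece of weight one is either a single edge or a loop on a stem. Collapsing the stems is an equivariant deformation retraction of the fixed point set. Each remaining graph consists of its fixed subgraph with $k$ bundles attached, and no invariant forest contains an edge of a bundle.

Once the bundles are oriented, the category of these graphs is the product of the category defining $M_{2,\dots,2}$ with $k$ copies of $N_{\Sigma_p}(\mathbb Z/p)$. The group $\Sigma_2^k$ changes the orientations. $\square$

Note that $H^*(N_{\Sigma_p}(\mathbb Z/p))=U$.

## 6. Cohomology of $Aut(F_n)$: Proof of Theorem 1.1

Assume that $n<p(p-1)$.

**Proposition 6.1.** *The module $B^*_G(X_1)$ has a finite filtration, preserved by $\beta$, with associated graded module $\bigoplus_\Delta\big(H^*(V_\Delta)\otimes H^*(Q_\Delta,Q'_\Delta)^\vee\big)^{W_\Delta}$. Consequently*
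$$\hat H^*(G)\cong H^*_G(X_1)\oplus\bigoplus_\Delta\big(H^*(V_\Delta)^\vee\otimes H^*(Q_\Delta,Q'_\Delta)\big)^{W_\Delta}[-1].\tag{1}$$

**Proof.** Fix $k$, and consider the proper map $\coprod X^V\to X_k$, where $V$ runs over all saturated subgroups of rank $k$. It induces
$$\bigoplus_{[V]}B^*_{N_G(V)}(X^V,X^V\cap X_{k+1})\longrightarrow B^*_G(X_k,X_{k+1}).$$
The fibre over a cell outside $X_{k+1}$ is the set of Sylow subgroups of its stabilizer. On $E_1$-pages the map is therefore a sum of transfers from Sylow normalizers. By Fact 2.1(1), it is an isomorphism.

Let $V=V_\Delta$. This group acts trivially on $X^V$, and the $L_\Delta$-stabilizers outside $X_{k+1}$ have order prime to $p$. By Lemma 5.1,
$$B^*_{C_G(V)}(X^V,X^V\cap X_{k+1})=H^*(V)\otimes H^*(Q_\Delta,Q'_\Delta)^\vee,$$
and passing to $N_G(V)$ amounts to taking $W_\Delta$-invariants.

The displayed module is free over $\mathbb F_p[y_1,\dots,y_k]\subset H^*(C_G(V))$. So for any homogeneous $z\ne0$ in it, $H^*(C_G(V))z$ has Krull dimension $k$. Since $H^*(C_G(V))$ is finite over $R$, so does $Rz$. Thus every nonzero $R$-submodule of $B^*_G(X_k,X_{k+1})$ has Krull dimension $k$.

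On the other hand, $B^*_G(X_1,X_k)$ has Krull dimension less than $k$, by its spectral sequence and Fact 2.1(2). The connecting homomorphism of the triple therefore vanishes, and
$$0\to B^*_G(X_k,X_{k+1})\to B^*_G(X_1,X_{k+1})\to B^*_G(X_1,X_k)\to0$$
is exact. These sequences commute with $\beta$ and give the filtration. Proposition 2.2 now gives (1). $\square$

**Proof of Theorem 1.1(a).** The first summand of (1) vanishes in negative degrees. In the second, the terms involving $H_0(V_\Delta)$ lie in degrees at least $-1$. The remaining terms form $\beta$-acyclic complexes, because $\tilde H_*(V_\Delta)$ is $\beta$-acyclic, with cycles $\tilde H_*(V_\Delta;\mathbb Z)$.

Let $t<0$. All the graded pieces are $\beta$-exact in degree $t-1$, so $\hat H^*(G)$ is too. Hence the finite group $\hat H^t(G;\mathbb Z_{(p)})$ is killed by $p$, and its dimension is the rank of $\beta:\hat H^{t-1}(G)\to\hat H^t(G)$. The same exactness shows that this rank is the sum of the ranks on the graded pieces.

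In an acyclic complex bounded on one side, the dimensions of the terms determine those of the cycles. So the image of $\beta$ on $\big(H^*(Q_\Delta,Q'_\Delta)\otimes\tilde H_*(V_\Delta)\big)^{W_\Delta}$ has the same graded dimension as $\big(H^*(Q_\Delta,Q'_\Delta)\otimes\tilde H_*(V_\Delta;\mathbb Z)\big)^{W_\Delta}$. $\square$

For part (b), let $\mathcal S$ be the poset of nontrivial saturated subgroups. The augmented $E_1$-page of the normalizer spectral sequence is the complex
$$\mathcal C:\quad0\to H^*(G)\to\bigoplus_{\dim\sigma=0}H^*(G_\sigma)\to\bigoplus_{\dim\sigma=1}H^*(G_\sigma)\to\cdots,$$
where $\sigma$ runs over the finitely many orbits of simplices of $|\mathcal S|$.

**Lemma 6.2.** *The complex $\mathcal C$ is exact in all sufficiently high degrees.*

**Proof.** By Fact 2.1(4), $\overline{\mathbb T}\mathcal C$ is the product, over classes of elements $g$ of order $p$, of the analogous complexes for $C_G(g)$ acting on $|\mathcal S^g|$. The inclusions $V\subset\langle V,g\rangle^+\supset\langle g\rangle$ contract $|\mathcal S^g|$ equivariantly. These augmented Bredon cochain complexes are therefore exact. So the cohomology of $\mathcal C$ is locally finite over the Steenrod algebra.

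Let $z$ lie in this cohomology, and let $c\in R$ have degree $2d>0$. For $p^j>|z|$, instability and the Cartan formula give
$$P^{dp^j}(c^{p^j}z)=c^{p^{j+1}}z.$$
By local finiteness, some power of $c$ kills $z$. The cohomology of $\mathcal C$ is finitely generated over $R$, so it is finite. $\square$

**Lemma 6.3.** *Put $b=2n(rn+3)$. Let $V$ be saturated or trivial, and let $C_G(V)\subset\Lambda\subset N_G(V)$. Then the Poincaré series of $H^*(\Lambda)$ is a rational function of degree at most $b$, and the $\beta$-homology of $H^*(\Lambda)$ vanishes in degrees at least $b$.*

**Proof.** Let $Y=(G\times_{C_G(V)}X^V)/G'$, a finite complex of dimension at most $2n-1$. By transfer, $H^*(\Lambda)$ is an $R$-module summand of $H^*_S(Y)$.

An isotropy group of $S$ on $Y$ is the image of a group
$$P=\{g\in C_G(V')\cap G_x:\ g\text{ maps into }S\},$$
where $V'$ is conjugate to $V$ and $x\in X^{V'}$. By Proposition 4.2, $P^+$ fixes $x$, maps into $S$, and lies in the abelian group $(PV')^+$. So $P^+=P$, and every isotropy group is a flat.

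Let $\rho$ be the sum of one complex character of $S$ for each hyperplane that is a flat, with that hyperplane as kernel. Every flat is the stabilizer of a vector in $\rho$, and
$$\dim_{\mathbb R}\rho=2r+r(r-1)(p-1)\le rn.$$

Subdivide so that $Y$ and $Y/S$ are simplicial complexes. Equivariantly send the barycentre of each $i$-simplex to a vector with the same stabilizer in the $i$th summand of $\rho^{2n}$, and extend linearly. This map preserves all stabilizers, so it is injective on each orbit. Together with a PL embedding $Y/S\subset\mathbb R^{4n-1}$, it embeds $Y$ in a representation of dimension at most $N=2rn^2+4n-1$.

Apply Fact 2.1(5) to an open invariant regular neighbourhood of $Y$. Writing $a_i$ for the top degree of $i$th local cohomology, we get $a_i(H^*(\Lambda))\le N$ for all $i$. By the Grothendieck–Serre formula, the Poincaré series has degree at most $N$.

Now put $R_0=R\cap\ker\beta$. It contains all $p$th powers, so $R$ is finite over it. Since $S$ is elementary abelian, every element of $R_0$ of positive degree is a Bockstein. Such elements kill the $\beta$-homology $\ker\beta/\operatorname{im}\beta$ of $H^*(\Lambda)$, which is therefore finite.

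The short exact sequences of $R_0$-modules associated with $\beta$ give
$$a_i(\operatorname{im}\beta)\le1+\max\big(N,\ a_{i+1}(\ker\beta)\big),\qquad a_{i+1}(\ker\beta)\le a_{i+1}(\operatorname{im}\beta).$$
Local cohomology vanishes for $i>r$, so descending induction gives $a_1(\operatorname{im}\beta)\le N+r$. The top degree of the $\beta$-homology is at most $\max(a_0(\ker\beta),a_1(\operatorname{im}\beta))\le N+r<b$. $\square$

**Proof of Theorem 1.1(b).** For $\Lambda$ as in Lemma 6.3 and $t>b$, reduction mod $p$ identifies $H^t(\Lambda;\mathbb Z_{(p)})$ with the degree $t$ part of $\operatorname{im}\beta$. The Poincaré series of $\operatorname{im}\beta$ is $z/(1+z)$ times the difference between those of $H^*(\Lambda)$ and its $\beta$-homology. So it also has degree at most $b$.

Write $\mathcal C_t$ for the degree $t$ part of $\mathcal C$, and $\mathcal I_t\subset\mathcal C_t$ for the image of $\beta$. For large $t$, the sequence $0\to\mathcal I_t\to\mathcal C_t\to\mathcal I_{t+1}\to0$ is exact and $\mathcal C_t$ is acyclic. Hence
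$$H^i(\mathcal I_t)\cong H^{i-1}(\mathcal I_{t+1})\cong\cdots=0.$$
For both $\mathcal C$ and $\mathcal I$, the alternating sum of the Poincaré series of the terms is thus a polynomial. Its degree is at most $b$. So for $t>b$,
$$\dim H^t(G;\Bbbk)=\sum_\sigma(-1)^{\dim\sigma}\dim H^t(G_\sigma;\Bbbk).$$

Group the simplices by their largest vertex $V_\Delta$. For these, $H^t(G_\sigma;\Bbbk)$ is the subspace of $H^t(V_\Delta\times L_\Delta;\Bbbk)$ fixed by the stabilizer of $\sigma$ in $W_\Delta$. The other vertices form a possibly empty chain of proper nonzero flats. The reduced cohomology of that poset is concentrated in degree $k-2$ [F]. Since $|W_\Delta|$ is prime to $p$, taking Euler characteristics gives the stated summand. $\square$

**Remark 6.4.** If $n\ge p(p-1)$, a wedge of $p$ bundles has an automorphism of order $p^2$. Its nontrivial eigenvalues on $H_1(F_n;\mathbb C)$ are the primitive $p^2$th roots of unity, each occurring once. Every positive power of the Chern class $c_{p(p-1)}$ of this representation therefore restricts to a class of order $p^2$.

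## 7. Fixed point sets in the $p$-rank two case

In this section and the next, $n=q+m$ with $0\le m\le p-2$. A subgroup of order $p$ has weight one or two. A subgroup $P$ of rank two has two factors of weight one, and its other $p-1$ subgroups of order $p$ have weight two.

For a subgroup $C$ of order $p$, write $L_C,Q_C,Q'_C$ for the objects attached to its diagram. The group $L_C$ has $p$-rank at most one. By Fact 2.1(1), applied cell by cell, the equivariant cohomology of its singular set in $X^C$ is the sum of the cohomology groups of the normalizers of its subgroups of order $p$.

Summing the exact sequences of the pairs $(X^C,X^C\cap X_2)$ over the classes of weight one, and using Lemma 5.2, we obtain
$$\bigoplus_{\text{weight }1}H^*(Q_C,Q'_C)\cong\ker\iota\oplus(\operatorname{coker}\iota)[1],\tag{2}$$
with trivial action of $\mathbb F_p^\times$. For weight two, put $D=\bigoplus H^*(Q_C,Q'_C)$. We obtain an exact sequence
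$$\cdots\to D\to\bigoplus H^*(L_C)\to(A'\otimes K)^\tau\xrightarrow{\ \partial\ }D[-1]\to\cdots.\tag{3}$$
Here $A'=H^*(P/C)$ is generated by $x'=(x_1-x_2)/2$ and $y'=\beta x'$.

Let $O$ be the space of odd functions $\mathbb F_p\to\mathbb F_p$. It contains each odd character of $\mathbb F_p^\times$ once.

**Lemma 7.1.** *As $\mathbb F_p^\times$-modules, $D\cong T[1]\oplus(J\otimes O)[2]$, with trivial action on $T$ and $J$.*

**Proof.** The space $\coprod(Q_C-Q'_C)$ consists of the metric graphs with a single piece, and $D$ is its compactly supported cohomology. An invariant subgraph is a forest exactly when its fixed part is a forest and its image in the piece contains no cycle and no path joining the ends of two legs.

So the stratum where the piece has $s$ legs is $(\bar M_s\times P_s)/\Sigma_s$. Here $P_s$ is the space of metric pieces of weight two with $s$ labelled legs and a $\mathbb Z/p$-cover. The space $\bar M_s$ is the compact moduli space of metric graphs underlying $M_s(m+s-3)$. These two have the same cohomology, since $m\le p-2$.

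The stabilizers in $\Sigma_s$ of the components of $\bar M_s$ have order prime to $p$. This needs comment only when $p=s=3$. Then $m\le1$, so the graph component containing the basepoint carries one or two of the three points, and no $3$-cycle preserves this subset. We may therefore take $\Sigma_s$-invariants in cohomology.

CASE 1: $s=1$. The length of the leg varies freely in $(0,1]$, so $H^*_c(P_1)=0$.

CASE 2: $s=3$. The piece is a tripod with at most one leg shorter than $1$. So $P_3$ is an open tripod, and $H_c^*(P_3)=(\mathbb F_p^3/\mathbb F_p)[1]$.

CASE 3: $s=2$. The piece has one cycle. Once the cycle is oriented, the cover is given by its holonomy. Thus $P_2=(\tilde P\times\mathbb F_p)/\pm1$, where $\tilde P$ is the space of pieces with an oriented cycle.

In one closed part of $\tilde P$, the two legs meet at a vertex, which carries a loop on a stem of length in $[0,1]$. This part is an open interval times $[0,1]$.

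In the complement, the legs $l_1,l_2$ cut the cycle into arcs $a,a'$. This part is the open cone on the complex of forests, which is the union of the boundaries of the triangles $l_1al_2$ and $l_1a'l_2$.

In Borel–Moore homology, the cone on either triangle has as boundary the generator for the closed part. So $\tilde P$ has one class, in degree two, given by the square $l_1al_2a'$. Reversing the orientation reflects this square, and exchanging the labels rotates it. Hence $H^*_c(P_2)=O[2]$, with trivial $\Sigma_2$-action.

Finally, $-1\in\mathbb F_p^\times$ acts by $+1$ in Case 2 and by $-1$ in Case 3. So the connecting map between these strata vanishes. $\square$

**Lemma 7.2.** *There is a nonzero $\omega\in O$ such that, up to Koszul signs,*
$$\partial(1\otimes z)=\alpha(z),\qquad\partial(x'\otimes z)=\gamma(z)\otimes\omega,\qquad\partial(a\otimes z)=0\ \text{ if }|a|\ge2.$$

**Proof.** Sequence (3) belongs to a pair of categories $(\mathcal G,\mathcal G')$. The objects of $\mathcal G$ are graphs with a $\mathbb Z/p$-action of weight two, and the morphisms are equivariant collapses modulo $\mathbb Z/p$. The objects of $\mathcal G'$ are those with two pieces.

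For $s=2,3$, define $(\mathcal P_s,\mathcal P'_s)$ in the same way, using connected graphs whose fixed set consists of $s$ labelled points. Gluing gives maps
$$M_s(m+s-3)\times(B\mathcal P_s,B\mathcal P'_s)\to(B\mathcal G,B\mathcal G').$$
By the stratification above, $H^*(\mathcal P_3,\mathcal P'_3)$ is $\mathbb F_p^3/\mathbb F_p$ in degree one. Likewise $H^*(\mathcal P_2,\mathcal P'_2)$ consists of a trivial $\mathbb F_p^\times$-module in degree one and $O$ in degree two. Pullback for $s=3$ is the defining inclusion on the summand $T$, and pullback for $s=2$ is the defining inclusion on $J\otimes O$.

We can therefore compute $\partial$ on these products, where it acts on the $\mathcal P_s$ factor alone. The third formula follows for degree reasons. By $\mathbb F_p^\times$-equivariance, $\partial(1\otimes z)$ lies in $T$ and $\partial(x'\otimes z)$ lies in $J\otimes O$.

The three components of $\mathcal P'_3$ are the ends of the tripod, and $z$ restricts on them to the classes $d_i^*z$. This gives the first formula.

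The three components of $\mathcal P'_2$ correspond to a double edge, and to an edge with a loop at its first or second end. If $x'\otimes z$ is $\tau$-invariant, then $\tau z=-z$, so it restricts to zero on the double edge. On the other two components it restricts to $x'\otimes c_i^*z$. Those components are exchanged by $\Sigma_2$, which acts trivially on $O$. So their classes $x'$ have the same coboundary $\omega$, which gives the second formula.

It remains to show that $\omega\ne0$. Take a bundle of edges $e_i$ and a bundle of loops $f_i$ at their initial vertex, with $i\in\mathbb Z/p$. Collapsing fixed trees shows that $\pi_1B\mathcal P_2$ is the group $L_C$ for this graph. Consider the equivariant automorphisms of its fundamental groupoid that fix every $e_i$ and satisfy
$$\lambda(f_i)=f_{i+1},\qquad\lambda'(e_i^{-1}f_ie_i)=e_{i+1}^{-1}f_{i+1}e_{i+1},$$
$$\theta(f_ie_i)=f_{i+1}e_{i+1},\qquad\kappa(f_i)=f_i^{-1}.$$
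Then $\lambda$, $\lambda'$ and $\theta$ each rotate one bundle, in the three respective components of $\mathcal P'_2$.

If $\omega=0$, some homomorphism $L_C\to\mathbb F_p$ would be nonzero on $\lambda$ and zero on $\lambda'$ and $\theta$. But $\theta(f_i)=f_{i+1}e_{i+1}e_i^{-1}$ and $\kappa\theta\kappa^{-1}(f_i)=e_ie_{i+1}^{-1}f_{i+1}$, so
$$\lambda'=(\kappa\theta\kappa^{-1})\,\lambda^{-1}\theta.$$
This is a contradiction. $\square$

## 8. The $p$-rank two case: Proof of Theorem 1.2

The last three summands in Theorem 1.2 come from substituting (2), Lemma 7.1 and Lemma 5.2 into (1). It remains to calculate $H^*_G(X_1)$.

Project the space $\bigcup_\sigma X^{\max\sigma}\times\sigma\subset X_1\times|\mathcal S|$ to its two factors. The fibres over $|\mathcal S|$ are contractible. The fibre over $x\in X_1$ is equivariantly equivalent, by $P\mapsto P^+$, to the poset of nontrivial $p$-subgroups of $G_x$. So $H^*_G(X_1)\cong H^*_G(|\mathcal S|)$ by Fact 2.1(3).

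Since $|\mathcal S|$ is a graph, this is $\ker d\oplus(\operatorname{coker}d)[1]$ for the restriction map
$$d:\mathcal H_1\oplus\mathcal H_2\oplus\mathcal H_{11}\to\mathcal E_1\oplus\mathcal E_2.$$
Here $\mathcal H_w$ comes from the subgroups $C$ of order $p$ and weight $w$, $\mathcal H_{11}$ from the subgroups $P$ of rank two, and $\mathcal E_w$ from the edges $C\subset P$ with $C$ of weight $w$. By Lemmas 5.1 and 5.2,
$$\mathcal H_1=U\otimes E,\qquad\mathcal H_2=\Big(A\otimes\bigoplus H^*(L_C)\Big)^{\mathbb F_p^\times},\qquad\mathcal H_{11}=(U\otimes U\otimes K)^\tau,$$
$$\mathcal E_1=U\otimes U\otimes K,\qquad\mathcal E_2=(A\otimes A\otimes K)^{\mathbb F_p^\times\times\langle\tau\rangle}.$$
The map on $\mathcal H_1$ is $1\otimes\iota$, and both maps on $\mathcal H_{11}$ are inclusions.

Let $C$ have weight two, and let $x\in H^1(C_G(C))$ be the class given by Lemma 5.1. Its restriction to $C_G(P)$ has no component in $K^1$, because $\mathbb F_p^\times$ acts trivially on $K$. The rotations of the two bundles have equal determinants. So $x$ restricts to $(x_1+x_2)/2$.

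Hence the restriction $f:\mathcal H_2\to\mathcal E_2$ is obtained from (3) by tensoring with $A$ and taking invariants. The next map in that exact sequence is
$$\tilde\partial:\mathcal E_2\to(A\otimes D)^{\mathbb F_p^\times}[-1]\cong(U\otimes T)\oplus(A^-\otimes J)[1].$$
By Lemma 7.2, its restriction to $\mathcal H_{11}$ is $(\mu\otimes\alpha,\nu\otimes\gamma)$, up to an automorphism of the target. Since $\ker\tilde\partial=\operatorname{im}f$, we get
$$\ker d\cong\ker\Phi\oplus\ker f,\qquad\operatorname{coker}\Phi\cong\operatorname{coker}d\oplus\operatorname{coker}\tilde\partial.$$
Also $\ker f\cong(\operatorname{coker}\tilde\partial)[1]$. Therefore $H^*_G(X_1)\cong\ker\Phi\oplus(\operatorname{coker}\Phi)[1]$, which proves the first assertion.

For the second, $H^t(G)=H^t_G(X_1)$ when $t\ge2n$. So it suffices to show that $\operatorname{coker}d$ vanishes above degree $2n+q=3q+2m$.

A forest in a graph of $M_2(m+p-1)$ has at most $2(m+p-1)+1\le2q-1$ edges. By (2), $\iota$ is onto in degrees at least $2q-1$. So the image of $\mathcal H_1$ contains $U\otimes I\otimes K$, where $I=(uv,v^2)$. By Lemma 7.2, the image of $\mathcal H_2$ contains all multiples of $y'$ in $\mathcal E_2$. Thus $\operatorname{coker}d$ is a quotient of $(\operatorname{coker}\psi\otimes K)^\tau$, where
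$$\psi:U\otimes U\to\big(U\otimes(U/I)\big)\oplus\big((U/I)\otimes U\big)\oplus\big((A\otimes A)/(y')\big)^{\mathbb F_p^\times}.$$

The map $\psi$ misses the class $x_1x_2y^{p-3}$. Apart from this, on $u_1^iu_2^j\,\mathbb F_p[v_1,v_2]$ it is reduction modulo $v_2^{2-j}$, $v_1^{2-i}$ and $v_1-v_2$. By Hermite interpolation, this is onto in polynomial degrees at least $4-i-j$. So $\operatorname{coker}\psi$ vanishes above degree $3q$.

Finally, we show that $K$ vanishes above degree $2m$. For $1\le h\le p-2$, the group $\Gamma_{h,s}$ has no $p$-torsion and has virtual dimension at most $2h+s-3$. A graph of $M_{2,2}(m)$ has five distinguished points, $c\le3$ components, and total rank $m+c-3$. If $j\ge1$ components have positive rank, their bounds add up to at most $2m+c-1-2j\le2m$. $\square$

## Appendix A. Arbitrary $n$: Proof of Theorem 1.4

Call a module *small* if its degree $t$ part has dimension $O(t^{r-2})$. An elementary abelian subgroup $V$ of rank $r$ is saturated, and its factors have weight one.

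First we show that if $V$ normalizes another such subgroup $V'$, then $V=V'$. For a generator $g$ of a factor of $V$, the map $g-1$ has rank $p-1$ on $H_1(F_n;\mathbb Q)$. If $g$ permuted the factors of $V'$ nontrivially, this rank would be at least $(p-1)^2$. So $g$ centralizes $V'$, and $g\in V'$ by maximality. Since normalizers grow in finite $p$-groups, a finite $p$-subgroup of $G$ contains at most one such $V$.

Consider the map $\coprod_VX^V\to X$. On $E_1$-pages it induces maps $H^*(H)\to H^*(H;\mathbb F_p[\Omega])$, where $H$ is a cell stabilizer and $\Omega$ is the set of those $V$ that lie in $H$. If $\Omega$ is empty, then $H^*(H)$ is small. Otherwise a Sylow subgroup of $H$ fixes one point of $\Omega$, and its other stabilizers have $p$-rank less than $r$. Then $H^*(H;\mathbb F_p[\Omega]/\mathbb F_p)$ is small. It follows that
$$H^*(G)\to\bigoplus_{[V]}H^*(N_G(V))$$
has small kernel and cokernel.

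Let $N_0\subset N_G(V)$ be the subgroup that normalizes each factor, and put $\Pi=N_G(V)/N_0\subset\Sigma_r$. By Lemma 5.2, $H^*(N_0)=U^{\otimes r}\otimes K_V$ for a summand $K_V$ of $K_r$. The space $K_r$ is finite-dimensional, because $n-r(p-1)\le p-2$.

Let $c\in H^*(N_G(V))$ be the transfer of $v_1v_2^2\cdots v_r^r$. By the transfer formulas, $c$ kills the kernel and cokernel of $H^*(N_G(V))\to H^*(N_0)^\Pi$. It restricts to a nonzero polynomial on $V$, which is the only rank $r$ subgroup of $N_G(V)$. By Fact 2.1(2), that kernel and cokernel are small.

The group $\Pi$ permutes the monomials of $U^{\otimes r}$ up to sign, and it does so freely outside a small subspace. So
$$\dim H^t(N_G(V))=|\Pi|^{-1}\dim H^t(N_0)+O(t^{r-2}).$$
The class of $V$ gives $r!/|\Pi|$ classes with ordered factors, and summing proves the formula.

If $n=r(p-1)$, the space $M_{2,\dots,2}(0)$ has contractible components, and $K_r$ has a basis of rooted trees with $r$ labelled edges. Move each label to the endpoint farther from the root. Cayley's formula then counts $(r+1)^{r-1}$ trees. $\square$

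## Appendix B. The cases $n=2p-2$ and $n=2p-1$: Proof of Corollary 1.3

We evaluate Theorem 1.1(a) using Section 7.

For $n=2p-2$ we have $J=0$, $T=\mathbb F_p$ and $K=\mathbb F_p^3$, with $\tau$ fixing one basis vector and exchanging the others. The subgroups of rank two contribute the Tate cohomology of $\Sigma_p\times\Sigma_p$ and $\Sigma_p\wr\Sigma_2$. Together these have rank $\lfloor3k/2\rfloor+2$ in degree $-kq$, and rank $\lfloor3(k-1)/2\rfloor$ in degree $-kq+1$.

The space $E^0$ has dimension $p+1$, and $\iota$ has rank two on it. Also $E^1=0$, since each $\Gamma_{h,s}$ has a $2$-group as abelianization. The groups $L_C$ of weight one have virtual dimension at most $q-1$. So $\iota$ is onto in degree $q-1$ and bijective above it.

Hence (2) has dimension $p-1$ in degree $0$, dimension $1$ in degree $1$, and vanishes from degree $q$ on. The summand $T[1]$ gives one more class in degree $1$. Adding these contributions proves (a).

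In [J1], the calculations for the normalizers of $B_{p-1}$ and $C$ treat restriction from $(\mathbb Z/p)^2$ to $\mathbb Z/p$ as nonzero in negative degrees, as it is in positive ones. In negative degrees it vanishes, because corestriction is injective there and their composite is multiplication by $p$. This accounts for the difference of two. The values in (a) agree with the Farrell cohomology of the graph of groups given in [J1].

For $n=2p-1$ we have $J=\mathbb F_p$ and $T=\mathbb F_p^5$, both in degree $0$. The summand $(J\otimes O)[2]$ contributes $\mathbb Z/p$ exactly when $4$ divides $t$, which is $\hat H^t(D_{2p})$.

There are eight diagrams with two colours, and two of them admit an exchange of colours. Only one has higher cohomology. It has two edges leaving a root with $g(v)=1$, and its group is $\Gamma_{1,3}=\mathbb Z^2\rtimes\{\pm1\}$. This gives one class in $K^2$, on which $\tau$ acts by $-1$. Part (b) follows. $\square$
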